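\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[round]{natbib}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\p{\partial}
\def\eps{\varepsilon}
\def\cE{\mathcal{E}}
\def\cJ{\mathcal{J}}
\def\cQ{\mathcal{Q}}

\begin{document}

\title{Hawking radiation from rotating AdS black holes in conformal gravity, with the back-reaction derived from the field equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tunneling calculations for the rotating AdS black holes of conformal gravity put the back-reaction in by hand, lowering the mass at fixed rotation parameter. We show that for the neutral black hole this describes a particle that cannot exist outside the horizon, and that the resulting probability exceeds one. We then derive the back-reaction. To second order in spin and charge, we construct an explicit solution of the Bach--Maxwell equations with outgoing null dust which joins two of these black holes and may remove any fraction of the energy. Its spherical part is Jackiw--Teitelboim gravity, at every temperature and all the way to the AdS boundary. Reducing the action to that of the emitted shell gives a tunneling exponent equal to the change of the Wald entropy, to all orders in the ratio of the emitted energy to the mass. For arbitrary spin, where we still rely on Parikh and Wilczek's prescription, we obtain a closed mass formula and show that every massless particle able to reach the boundary has a tunneling factor below one. A neutral black hole cannot radiate away its spin, and the horizon approaches the AdS boundary as the energy runs out.
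\end{abstract}

\noindent\textbf{Keywords:} Hawking radiation, Conformal gravity, Back-reaction, Tunneling probability

\section{Introduction}

Conformal gravity is the four-dimensional theory whose Lagrangian is the square of the Weyl tensor. Its static black holes have long been known \citep{Riegert,MK}, and interest in them was renewed by the relation of the theory to Einstein gravity in AdS \citep{Maldacena,LPPV}. \citet{LL} found charged rotating AdS black holes in this theory and worked out their thermodynamics. The family includes a neutral black hole that is not an Einstein space, and whose energy and entropy are due entirely to its rotation.

Hawking radiation \citep{Hawking} can be described as tunneling across the horizon. \citet{KW} included the self-gravitation of the radiation by solving the Einstein constraints for a spherical shell. The outcome is a probability $\Gamma\sim e^{\Delta S}$, where $\Delta S$ is the change of the entropy \citep{KVK,PW,MP,AvdS}. For rotating black holes there is no Birkhoff theorem to fix the geometry behind the particle. It has therefore become customary to follow \citet{PW} and replace $M$ by $M-\omega$ in the stationary metric, usually at fixed rotation parameter $a$ \citep{JWC}.

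\citet{WDW} brought this method to conformal gravity and obtained $\Gamma\sim e^{\Delta S}$ for the neutral Liu--L\"u black hole. \citet{Deng} extended the calculation to the charged one, again at fixed $a$. Two difficulties remain. First, the replacement has not been derived from the fourth-order field equations. Second, the version used by \citet{WDW} is untenable: we shall see that it gives $\Gamma>1$ for every emitted energy.

The back-reaction is understood in two other settings. With spherical symmetry, conformal gravity reduces to a two-dimensional theory \citep{DS} and has Vaidya-type solutions \citep{BDE,JL}. In Einstein gravity, the throat of a nearly extremal rotating black hole is governed by Jackiw--Teitelboim (JT) gravity \citep{Teitelboim,Jackiw,Moitra,CG,LPZ}. Neither covers a rotating black hole at a general temperature.

In this paper we derive the back-reaction for slowly rotating, weakly charged Liu--L\"u black holes at any temperature. The key observation is that their whole exterior is conformal to a small deformation of AdS$_2\times S^2$, and that the first-order deformation does not depend on the temperature. The energy and the entropy are of second order. An emission that changes them by a finite fraction can therefore be treated by solving linear equations. We find
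\be
\ln\Gamma=-\frac{2\pi}{g}\Big[\sqrt{\lambda^2g^2-(E-\omega)^2}-\sqrt{\lambda^2g^2-E^2}\,\Big],\qquad
\lambda=\frac{J^2+3Q^2}{2|\alpha|},
\label{main}
\ee
for any $0<\omega<E$. Here $\alpha$ is the Weyl coupling and $1/g$ is the AdS radius. To our knowledge, this is the first time that the self-gravitating tunneling exponent of a four-dimensional rotating black hole far from extremality has been obtained from an explicit solution of the field equations.

The plan is as follows. Section~\ref{s2} reviews the black holes and derives their mass formula. Section~\ref{s3} determines which particles can be emitted and constructs the radiating solution. Section~\ref{s4} computes the tunneling probability, first from the action at slow rotation and then by the Parikh--Wilczek prescription at arbitrary rotation. Section~\ref{s5} treats the temperature and the end of the evaporation, and Section~\ref{s6} concludes. The linearized Bach tensor is computed in the Appendix.

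\section{Rotating AdS black holes in conformal gravity and their thermodynamics}\label{s2}

We set $\hbar=1$ and take the action
\be
I=\frac{\alpha}{16\pi}\int d^4x\sqrt{-g}\,\Big(\frac12C^{\mu\nu\rho\sigma}C_{\mu\nu\rho\sigma}+\frac13F^2\Big)+I_{\rm matter},\qquad \alpha<0 .
\ee
The field equations are $\nabla^\mu F_{\mu\nu}=0$ and
\be
B_{\mu\nu}+\frac13\Big(F_{\mu\rho}F_\nu{}^\rho-\frac14g_{\mu\nu}F^2\Big)=\frac{4\pi}{\alpha}T_{\mu\nu},\qquad
B_{\mu\nu}=\Big(\nabla^\rho\nabla^\sigma+\frac12R^{\rho\sigma}\Big)C_{\mu\rho\nu\sigma}.
\label{bach}
\ee
They force $T_{\mu\nu}$ to be traceless, so we consider neutral massless radiation.

\citet{LL} showed that these equations with $T_{\mu\nu}=0$ are solved by
\begin{align}
ds^2={}&-\frac{\Delta_r}{\Sigma\Xi^2}\big(\Delta_\theta dt-a\sin^2\theta\,d\phi\big)^2+\Sigma\Big(\frac{dr^2}{\Delta_r}+\frac{d\theta^2}{\Delta_\theta}\Big)\nonumber\\
&+\frac{\Delta_\theta\sin^2\theta}{\Sigma\Xi^2}\big[a(1+g^2r^2)dt-(r^2+a^2)d\phi\big]^2,\label{LL}\\
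A={}&\frac{qr}{\Sigma\Xi}\big(\Delta_\theta dt-a\sin^2\theta\,d\phi\big),\nonumber
\end{align}
written here in the frame that does not rotate at infinity, with
\begin{gather*}
\Sigma=r^2+a^2\cos^2\theta,\qquad \Delta_\theta=1-g^2a^2\cos^2\theta,\qquad \Xi=1-g^2a^2>0,\\
\Delta_r=(r^2+a^2)(1+g^2r^2)-2mr-2\mu r^3,\qquad q^2=-12m\mu .
\end{gather*}
We study the branch $\mu>0\ge m$ with $(a,m)\neq(0,0)$. The black hole of \citet{WDW} is the case $m=q=0$. The horizon $r_+$ is the largest root of $\Delta_r$, and is assumed to be simple. The charges and the Wald entropy found by Liu and L\"u are
\be
\begin{gathered}
E=\frac{2|\alpha|g^2(a^2\mu-m)}{\Xi^2},\qquad J=\frac{2|\alpha|a(\mu-g^2m)}{\Xi^2},\qquad Q=\frac{|\alpha|q}{3\Xi},\\
S=\frac{2\pi|\alpha|}{\Xi}\big(2\mu r_+-1-g^2r_+^2\big).
\end{gathered}
\label{charges}
\ee
At fixed $g$ and $Q$ they obey $dE=TdS+\Omega\,dJ$, where
\be
2\pi T=\kappa=\frac{\Delta_r'(r_+)}{2(r_+^2+a^2)},\qquad \Omega=\frac{a(1+g^2r_+^2)}{r_+^2+a^2}.
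\ee

We shall need the entropy as a function of the charges. Define
\[
\cE=\frac{E}{|\alpha|g},\qquad \cJ=\frac{J}{|\alpha|},\qquad \cQ=\frac{Q}{|\alpha|},\qquad \sigma=\frac{S}{2\pi|\alpha|},
\]
and put $g=1$ for the rest of this section. The combinations
\[
X=\cE-a\cJ=-\frac{2m}{\Xi},\qquad Y=\frac{\cJ}{a}-\cE=\frac{2\mu}{\Xi}
\]
satisfy
\be
XY=3\cQ^2,\qquad \cE(X-Y)=\cE^2-\cJ^2-3\cQ^2 .
\label{XY}
\ee
The entropy formula and $\Delta_r(r_+)=0$ give
\be
2\mu r_+=1+r_+^2+\Xi\sigma,\qquad 2mr_+=a^2(1+r_+^2)-\Xi\sigma r_+^2 .
\label{mum}
\ee
In particular $\sigma>0$. Substitution into (\ref{charges}) yields $\cE=\sigma(r_+^2+a^2)/(\Xi r_+)$, and then
\be
\cE+\sigma X=\sigma(1+\sigma)r_+,\qquad \cE-\sigma Y=-\frac{\sigma(1+\sigma)}{r_+}.
\label{lin}
\ee
Multiplying these two equations and using (\ref{XY}), we obtain the mass formula
\be
\cE^2=G(\sigma)\equiv\frac{\sigma\cJ^2}{1+\sigma}+3\cQ^2\sigma-\sigma^2(1+\sigma).
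\label{mass}
\ee
It is the counterpart of the formulae of \citet{CR} and \citet{CCK} in Einstein gravity.

For $\sigma\geq0$ the function $G$ is strictly concave, with $G(0)=0$, and the first law gives $G'(\sigma)=2\cE\kappa$. Hence $\sigma$ is the smaller positive root of (\ref{mass}), and
\be
0<\cE<\cE_*(\cJ,\cQ)\equiv\max_{\sigma>0}\sqrt{G}.
\label{domain}
\ee
The steps can be reversed. For charges in this range, $XY=3\cQ^2$ has a root with $|a|<1$, $X\ge0$ and $Y>0$. This fixes $m$ and $\mu$, and (\ref{lin}) then returns (\ref{mum}). Thus (\ref{domain}) is exactly the set of charges carried by black holes on our branch. The extremal ones have the largest energy at given $J$ and $Q$.

Finally, inserting (\ref{mum}) into the surface gravity gives
\be
\kappa=\frac12\Big(r_+-\frac1{r_+}\Big)-\frac{\sigma^2}{\cE}.
\ee
So $\kappa\ge0$ implies $r_+>1$. Since $1-|\Omega|=(1-|a|)(r_+^2-|a|)/(r_+^2+a^2)$, restoring $g$ we have
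\be
|\Omega|<g .
\label{HR}
\ee
The bound of \citet{HR} is therefore automatic on this branch, including at extremality.

\section{Emitted particles and their back-reaction}\label{s3}

From now on $x=1/r$, $x_+=1/r_+$, and
\[
D(x)=x^4\Delta_r=(1+a^2x^2)(x^2+g^2)-2\mu x-2mx^3 .
\]

\subsection{Which particles can be emitted}

The horizon generator $\chi=\p_t+\Omega\,\p_\phi$ has norm given by
\be
\Sigma\,(r_+^2+a^2)^2\,\chi^2=-\Delta_r\,(r_+^2+a^2\cos^2\theta)^2+a^2\Delta_\theta\sin^2\theta\,(r^2-r_+^2)^2 .
\ee
For $r>r_+$ the right side is at most $-r_+^4r^4\,n(x)$, where $n=D-a^2(x_+^2-x^2)^2$. The quartic terms cancel in $n$, and
\[
n''=2(1+a^2g^2+2a^2x_+^2)-12mx>0\qquad(x\geq0).
\]
Also $n(x_+)=0$ and $n'(x_+)=D'(x_+)<0$. By convexity $n>0$ on $[0,x_+)$, so $\chi$ is timelike everywhere outside the horizon. Every neutral particle there, with energy $\omega$ and angular momentum $j$, consequently obeys
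\be
\omega-\Omega j>0 .
\label{allowed}
\ee
A massless particle that reaches infinity obeys the stronger condition
\be
\omega\ge g|j|,
\label{escape}
\ee
because $\p_t\pm g\,\p_\phi$ are causal on the conformal boundary.

Now take $m=q=0$ and lower the energy at fixed $a$, as in \citet{WDW}. Since $J=E/(ag^2)$, the particle must carry $j=\omega/(ag^2)$. Then
\be
\omega-\Omega j=-\frac{\Xi\,\omega}{g^2(r_+^2+a^2)}<0,
\ee
which contradicts (\ref{allowed}). The problem also appears in the probability. At fixed $a$ we have $E\propto\mu$ and $d\mu/dr_+=\Delta_r'(r_+)/(2r_+^3)>0$, while
\[
S=\frac{2\pi|\alpha|a^2}{\Xi}\Big(g^2+\frac1{r_+^2}\Big).
\]
Lowering $E$ thus raises $S$, and $e^{\Delta S}>1$ for every $\omega>0$ that leaves a horizon. The actual change of the geometry has to be found from the field equations.

\subsection{Slowly rotating black holes in an outgoing coordinate system}

Let $k=2a\mu$ and $q$ be of order $\eps\ll1$, with $\mu>g$ fixed. Define
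\be
b=1-\frac{g^2}{\mu^2}\in(0,1),\qquad \eta=k^2+\frac{q^2}{3},\qquad \lambda=\frac{|\alpha|\eta}{2}.
\ee
At leading order $x_+=\mu(1-\sqrt b)$, and (\ref{charges}) becomes
\be
J=|\alpha|k,\qquad Q=\frac{|\alpha|q}{3},\qquad E=\lambda g\sqrt{1-b},\qquad S=2\pi\lambda\big(1-\sqrt b\,\big).
\label{slow}
\ee
This $\lambda$ is the one in (\ref{main}). The temperature $\sqrt{\mu^2-g^2}/2\pi$ is arbitrary.

Write $s=\sin\theta$, $c=\cos\theta$ and $D_0=x^2-2\mu x+g^2$. Up to terms of order $\eps^3$, the metric (\ref{LL}) divided by $\Sigma$ is
\begin{align}
\frac{ds^2}{\Sigma}={}&-D\,(1-2a^2x^2+a^2s^2D_0)\,dt^2+\frac{dx^2}{D}+(1+a^2g^2c^2)\,d\theta^2\nonumber\\
&+s^2\big[1+a^2g^2+a^2s^2(x^2+2\mu x)\big](d\phi-kx\,dt)^2,
\end{align}
with $D=D_0+a^2x^2(x^2+g^2)+q^2x^3/(6\mu)$. We substitute
\be
x\to x+a^2\Big[\tfrac12D_0(x+\mu)s^2-\mu x^2\Big],\qquad
\theta\to\theta-\tfrac12a^2(x^2+2\mu x+g^2)\,sc .
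\ee
The two $dx\,d\theta$ terms cancel. The coefficients of $d\theta^2$ and $s^2(d\phi-kx\,dt)^2$ both become
\[
1+a^2\big[s^2(2x^2+4\mu x+g^2)-x^2-2\mu x\big].
\]
Removing this factor by a Weyl rescaling leaves
\be
\big[1-a^2s^2(6\mu x+\mu^2)\big]\Big(-\tilde D\,dt^2+\frac{dx^2}{\tilde D}\Big)+d\theta^2+s^2(d\phi-kx\,dt)^2,
\ee
where $\tilde D=D_0+2a^2\mu x(x^2-\mu x+g^2)+q^2x^3/(6\mu)$.

Lastly, set $x=\mu(1-\Phi)$, $H=\tilde D/\mu^2$ and $\mu\,dt=dw+d\Phi/H$, and shift $d\phi\to d\phi+k(1-\Phi)\,d\Phi/H$. After a gauge transformation of $A$, the solution takes the form
\begin{align}
d\hat s^2&=(1+2\psi)\big(-H\,dw^2-2\,dw\,d\Phi\big)+f\,dw^2+d\theta^2+s^2\big[d\phi-k(1-\Phi)\,dw\big]^2,\label{metric}\\
A&=q(1-\Phi)\big(dw-\tfrac12ks^2\,d\phi\big),\label{gauge}
\end{align}
with $f=0$ and
\begin{align}
\psi&=k^2s^2\Big(\frac34\Phi-\frac78\Big),\nonumber\\
H&=\Phi^2-b+(1-\Phi)\Big[\frac{k^2}{2}(\Phi^2-\Phi+1-b)+\frac{q^2}{6}(1-\Phi)^2\Big].\label{H}
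\end{align}
At zeroth order this is AdS$_2\times S^2$, with the horizon at $\Phi=\sqrt b$ and the AdS$_4$ boundary at $\Phi=1$.

\subsection{The radiating solution}

Consider a burst of outgoing null dust,
\[
T_{\mu\nu}dx^\mu dx^\nu=\varrho(w,\theta,\phi)\,dw^2 ,
\]
in the conformal frame of (\ref{metric}). The density $\varrho\ge0$ is smooth, of order $|\alpha|\eps^2$, and has compact support in $w$. We assume that it has no dipole component, so that there is no recoil. It is otherwise arbitrary. Let $\varrho_\ell$ be its multipole of degree $\ell$, and let $P_2=(3c^2-1)/2$.

\emph{Keep $k$ and $q$ constant in (\ref{metric})--(\ref{H}), and let $b(w)$ and $f(w,\theta,\phi)$ be given by}
\be
\frac{\lambda}{2}\,b'=\oint\varrho\,d^2\Omega,\qquad
f=\frac{k^2}{6}\,b'P_2+\frac{16\pi}{|\alpha|}\sum_{\ell\ge2}\frac{\varrho_\ell}{(\ell-1)\ell(\ell+1)(\ell+2)} .
\label{sol}
\ee
\emph{Then (\ref{bach}) and Maxwell's equations hold up to $O(\eps^3)$, uniformly on compact sets. If $b$ stays in $(0,1)$, the solution before and after the burst is, to this order, a Liu--L\"u black hole with the same $J$ and $Q$.}

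To prove this, let
\[
\gamma_{ab}dx^adx^b=-(\Phi^2-b)\,dw^2-2\,dw\,d\Phi ,
\]
with wave operator $\Box$, and let $L$ be the Laplacian of the unit sphere. For every function $b(w)$ the metric $\gamma$ has Gaussian curvature $-1$, and its Christoffel symbols give
\be
\nabla_a\nabla_b\Phi=\Phi\,\gamma_{ab}+\tfrac12b'\,\p_aw\,\p_bw,\qquad \Box\Phi=2\Phi .
\label{hess}
\ee
The first-order fields involve only the one-form $(1-\Phi)dw$, whose exterior derivative is the area form of $\gamma$. Hence, through first order, the configurations with different $b(w)$ are locally related by diffeomorphisms and gauge transformations.

The second-order part of the metric enters (\ref{bach}) linearly. By the Appendix, it enters only through $\psi$, $f$ and the change of curvature of $-H\,dw^2-2\,dw\,d\Phi$, which is
\be
\delta K=1-\tfrac12\p_\Phi^2H=\tfrac32\eta\,\Phi-k^2-\tfrac12q^2 .
\ee
Both $\psi$ and $\delta K$ are affine in $\Phi$, with coefficients that do not involve $b$. At order $\eps^2$ the left side of (\ref{bach}) is therefore a sum of three pieces:
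\begin{enumerate}
\item[(i)] the terms quadratic in the first-order fields, together with the terms from the $\Phi$-independent parts of $\psi$ and $\delta K$;
\item[(ii)] the terms linear in $\Phi$;
\item[(iii)] the terms linear in $f$.
\end{enumerate}
Piece (i) is locally the same tensor for every $b(w)$.

For piece (ii), insert $\psi=\frac34k^2s^2\Phi=\frac12k^2(1-P_2)\Phi$ and $\delta K=\frac32\eta\Phi$ into (\ref{W}). Using $LP_2=-6P_2$ and $\Box\Phi=2\Phi$, we find
\begin{gather*}
W=\big(\tfrac12\eta+k^2P_2\big)\Phi,\qquad W+2\psi=W+\Box\psi=\big(\tfrac12\eta+k^2\big)\Phi,\\
L\psi-W=-\big(1+\tfrac12L\big)W=\big(2k^2P_2-\tfrac12\eta\big)\Phi .
\end{gather*}
The second expression does not depend on the angles, and $\Box W=2W$. So (\ref{BaA}) and (\ref{BAB}) vanish, while (\ref{Bab}) becomes
\be
B_{ab}=\big(2k^2P_2-\tfrac12\eta\big)\big(\nabla_a\nabla_b\Phi-\gamma_{ab}\Box\Phi+\gamma_{ab}\Phi\big)
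=b'\big(k^2P_2-\tfrac14\eta\big)\,\p_aw\,\p_bw .
\label{piece2}
\ee
Piece (iii) is given by (\ref{Bf}).

For constant $b$ and $f=0$, pieces (ii) and (iii) vanish and the configuration is the Liu--L\"u solution. Piece (i) must then vanish, and so it vanishes for every $b(w)$. The whole of (\ref{bach}) reduces to
\be
b'\big(k^2P_2-\tfrac14\eta\big)-\tfrac14L(L+2)f=\frac{4\pi}{\alpha}\,\varrho .
\ee
On multipoles of degree $\ell$ the operator $L(L+2)$ equals $(\ell-1)\ell(\ell+1)(\ell+2)$, so (\ref{sol}) solves this equation.

The same argument applies to Maxwell's equations. Apart from terms that are locally independent of $b(w)$, the potential (\ref{gauge}) contains only $\frac12qk\,\Phi s^2d\phi$. Its contribution to $\nabla^\mu F_{\mu\nu}$ is proportional to $(\Box-2)\Phi=0$.

The remainder is uniform because the fields are smooth in the coordinates and polynomial in $\eps$. Outside the support of $\varrho$ we have $b'=f=0$, which gives the stationary solution of the previous subsection. This completes the proof.

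The function $b(w)$ is forced on us. Any other second-order solution with the same first-order part and the same source differs from ours by a source-free linear perturbation. Average this difference over rotations and rescale the sphere to unit radius. Equation (\ref{Bab}) then gives $\nabla_a\nabla_bW=\gamma_{ab}W$. A solution of this system is determined by its value and gradient at one point, so it vanishes everywhere if it vanishes before the burst. Only free nonspherical waves can be added.

We keep the boundary at $\Phi=1$, where it lies at leading order for all the stationary solutions, and let the radiation pass through it. This is our boundary condition. The boundary metric $-g^2du^2+d^2\Omega$ then defines the time $u$ by $g\,du=\sqrt{1-b}\,dw$. From (\ref{slow}) and (\ref{sol}),
\be
\frac{dE}{du}=-\frac{\lambda g^2\,b'}{2(1-b)}=-\oint T_{uu}\,d^2\Omega .
\ee
The Liu--L\"u energy thus falls by exactly the energy that the dust carries out, although we did not impose this. Since $b$ may rise to any value below $1$, any fraction of $E$ can be radiated.

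The solution shows how the geometry responds. The product $a\mu$ stays fixed, $\mu$ increases and $a$ decreases. In the fixed-$a$ prescription, by contrast, $\mu$ decreases. The term $f$ is a gravitational wave that accompanies the dust, and for $k\neq0$ it is present even when the dust is isotropic.

\section{Tunneling probability}\label{s4}

\subsection{Kraus--Wilczek method at slow rotation}

We take $\eps\to0$ with $\lambda$ fixed, so that the neglected terms in (\ref{bach}) vanish relative to the source. The WKB approximation requires in addition $\lambda\gg1$. The higher multipoles of the second-order metric contribute to the action only at order $|\alpha|\eps^4$ and drop out.

The spherical part obeys the average of (\ref{piece2}) over the sphere. With $R$ the scalar curvature of $\gamma$, the equations are
\be
R=-2,\qquad \lambda\big(\nabla_a\nabla_b\Phi-\gamma_{ab}\Box\Phi+\gamma_{ab}\Phi\big)=\oint T_{ab}\,d^2\Omega .
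\label{JT}
\ee
These are the Euler--Lagrange equations of
\be
I_2=-\frac{\lambda}{2}\int d^2x\sqrt{-\gamma}\;\Phi\,(R+2)+I_{\rm matter}.
\ee
The normalization relative to the matter action is fixed by (\ref{JT}), with no input from thermodynamics. This is JT gravity with a negative coupling and a boundary at a finite value of the dilaton. For finite cutoffs in JT gravity see \citet{Gross}, and for tunneling in two-dimensional dilaton gravity see \citet{Vagenas}. What remains is the reduction of \citet{KW}, which is short in a null gauge.

Let the matter be a thin outgoing shell at $\Phi=\Phi_s(v)$ with radial momentum $p$. Use coordinates that are regular on the future horizon,
\[
\gamma_{ab}dx^adx^b=-N^2h\,dv^2+2N\,dv\,d\Phi,\qquad h=\Phi^2-b(v,\Phi).
\]
Then $NR=-\p_\Phi\big[N^{-1}\p_\Phi(N^2h)+2\p_v\ln N\big]$, and the null condition on the shell reads $-p_v=\frac12Nhp$. After integration by parts the action is
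\be
I_2=\int dv\,\Big\{p\,\dot\Phi_s-\frac12\int d\Phi\,N\big[\lambda\,\p_\Phi b+hp\,\delta(\Phi-\Phi_s)\big]-E\Big\}.
\ee
The last term is fixed by stationarity under variations that preserve the boundary metric, $N^2h=g^2$ at $\Phi=1$. It must cancel the surface term $-\frac12\lambda N\delta b$, and so $E=\lambda g\sqrt{1-b}$ evaluated at $\Phi=1$. This agrees with (\ref{slow}).

The lapse $N$ imposes the constraint. Away from the shell $b$ is independent of $\Phi$. Across the shell, resolved into thin layers, the constraint integrates to a jump of $\ln h$ by $p/\lambda$. Let $b_i$ be the value outside, belonging to the initial energy $E$. Let $b_f>b_i$ be the value inside, belonging to the final energy $E-\omega$. We obtain
\be
I_2=\int\big(p\,d\Phi_s-E\,dv\big),\qquad p=\lambda\ln\frac{\Phi_s^2-b_i}{\Phi_s^2-b_f}.
\label{p}
\ee
As a check, Hamilton's equation at fixed $b_f$ gives
\[
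\dot\Phi_s=\Big(\frac{\p p}{\p E}\Big)^{-1}=\frac{g\,(\Phi_s^2-b_i)}{2\sqrt{1-b_i}},
\]
which is the outgoing null geodesic of the exterior metric.

The momentum is real outside both horizons and inside both. The interval $\sqrt{b_i}<\Phi_s<\sqrt{b_f}$ is the barrier. We use the standard rule of \citet{DR} and \citet{KVK}. The WKB wave $\exp(i\int p\,d\Phi_s)$ of positive frequency at the horizon is continued through the upper half of the $\Phi_s$ plane, and $\Gamma$ is the ratio of its squared moduli inside and outside.

On the barrier this continuation gives $\mathrm{Im}\,p=-\pi\lambda$. Integrating from the outside inwards,
\be
\mathrm{Im}\,I_2=\pi\lambda\big(\sqrt{b_f}-\sqrt{b_i}\,\big).
\ee
Comparison with the entropy in (\ref{slow}) now gives
\be
\Gamma\sim e^{-2\,\mathrm{Im}\,I_2}=\exp\Big[-2\pi\lambda\big(\sqrt{b_f}-\sqrt{b_i}\,\big)\Big]=e^{S(E-\omega,J,Q)-S(E,J,Q)}<1 .
\label{Gamma}
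\ee
Since $b=1-E^2/(\lambda g)^2$, this is (\ref{main}). We have not expanded in $\omega/E$ and have not used the first law.

\subsection{Parikh--Wilczek method at arbitrary rotation}

At finite spin we have no radiating solution. In this subsection we therefore adopt the prescription that the geometry behind the particle is the Liu--L\"u black hole with charges $(E-\omega,J-j,Q)$. The quantities $\omega$ and $j$ are independent, so $a$ changes. The pole integral is the same as in \citet{WDW}:
\be
\mathrm{Im}\,I=\pi\int_{(E-\omega,\,J-j)}^{(E,\,J)}\frac{dE'-\Omega'\,dJ'}{\kappa'}=-\frac12\Delta S .
\ee
With the mass formula this becomes explicit,
\be
\ln\Gamma=2\pi|\alpha|\Big[\sigma\Big(\cE-\frac{\omega}{|\alpha|g},\;\cJ-\frac{j}{|\alpha|},\;\cQ\Big)-\sigma(\cE,\cJ,\cQ)\Big],
\label{general}
\ee
where $\sigma$ is the smaller positive root of (\ref{mass}).

For every particle with $0<\omega<E$ that can reach the boundary, the final black hole exists and $\Gamma<1$. To see this, move along the straight segment from $(E,J)$ to $(E-\omega,J-j)$. The slope of the extremal energy $E_*=|\alpha|g\,\cE_*$ with respect to $J$ is the angular velocity of the extremal black hole. By (\ref{HR}) its magnitude is less than $g$. Together with (\ref{escape}), this shows that $E_*-E$ increases along the segment, which therefore stays in the domain (\ref{domain}). The same two inequalities give $T\,dS=dE-\Omega\,dJ<0$ at each point of the segment.

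When $\cJ,\cQ=O(\eps)$ and $\cE,\sigma=O(\eps^2)$, the mass formula reduces to
\[
\cE^2=(\cJ^2+3\cQ^2)\,\sigma-\sigma^2 .
\]
In that regime (\ref{escape}) makes $j/J$ of order $\eps$, and (\ref{general}) reduces to the derived result (\ref{main}).

\section{Hawking temperature and the end of the evaporation}\label{s5}

Expanding (\ref{main}) for small $\omega$ gives
\be
\ln\Gamma=-\frac{\omega}{T}+\frac{\pi g\lambda^2\,\omega^2}{(\lambda^2g^2-E^2)^{3/2}}+\dots,\qquad
T=\frac{g\sqrt{\lambda^2g^2-E^2}}{2\pi E}=\frac{\sqrt{\mu^2-g^2}}{2\pi}.
\ee
The first term reproduces the temperature obtained from the surface gravity. The second is the leading departure from a thermal spectrum. As $E$ decreases, the black hole heats up. Its horizon $\Phi=\sqrt b$ moves outwards, although its Wald entropy falls.

Under the prescription of Section~4.2 the same end state is found at any spin. Consider successive emissions that leave through the boundary. For a neutral black hole with $a>0$, condition (\ref{escape}) shows that $J-E/g$ never decreases. In terms of the initial values,
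\be
J\ge J_0-\frac{E_0}{g}=(1-ga_0)\,J_0>0
\ee
at all later stages. The spin cannot be radiated away, in contrast to that of a Kerr black hole \citep{Page}. For a charged black hole, $Q$ stays fixed. In both cases $\cJ^2+3\cQ^2$ stays away from zero.

If the emission continues until $E\to0$, then (\ref{mass}) and (\ref{lin}) give
\be
S\simeq\frac{2\pi|\alpha|\,\cE^2}{\cJ^2+3\cQ^2}\to0,\qquad
r_+\simeq\frac{J^2+3Q^2}{|\alpha|E}\to\infty,\qquad
T\simeq\frac{g^2r_+}{4\pi}\to\infty .
\ee
The horizon approaches the AdS boundary. The semiclassical description fails before this limit is reached, once $S$ is of order one. This behavior differs from the end states that \citet{XY} found for static neutral black holes in conformal gravity.

\section{Conclusions and Discussion}\label{s6}

We have shown that the emission at fixed rotation parameter, used previously for the neutral rotating AdS black hole of conformal gravity, is kinematically forbidden and gives a tunneling factor above one. In its place we have solved the Bach--Maxwell equations for a slowly rotating, weakly charged black hole that emits a burst of radiation. The solution joins two Liu--L\"u black holes with the same angular momentum and charge. The action of the emitted shell then gives the probability (\ref{main}), so in this regime the law $\Gamma\sim e^{\Delta S}$ follows from the field equations.

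The derivation holds at every temperature and for any fixed fraction $\omega/E<1$. It is limited to leading order in spin and charge, to radial emission without recoil, and to the WKB exponent. At arbitrary spin, the mass formula and the kinematical statements are exact. The rate (\ref{general}) and the end state, however, rest there on the Parikh--Wilczek prescription.

It would be interesting to carry the radiating solution to third order, where the angular momentum of the particle first affects the exponent, and to include recoil.

\section*{Appendix}
\renewcommand{\theequation}{A\arabic{equation}}
\setcounter{equation}{0}

Here we linearize the Bach tensor about AdS$_2\times S^2$, with metrics $\gamma_{ab}$ and $\gamma_{AB}$ of curvature $-1$ and $+1$. The background is conformally flat. It therefore suffices to insert the linearized Weyl tensor into (\ref{bach}), with $R_{ab}=-\gamma_{ab}$ and $R_{AB}=\gamma_{AB}$.

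First take $\delta g_{ab}=2\psi\gamma_{ab}$, where $\psi$ depends on all four coordinates, and write $\psi_{aA}=\p_a\p_A\psi$. The two-dimensional metric has curvature $K=-1-(\Box-2)\psi$, and the mixed components of the Riemann tensor are
\be
R_{abcA}=\gamma_{bc}\psi_{aA}-\gamma_{ac}\psi_{bA},\qquad R_{aAbB}=-\gamma_{ab}\nabla_A\nabla_B\psi .
\ee
The Ricci tensor is
\[
R_{ab}=(K-L\psi)\,g_{ab},\qquad R_{aA}=-\psi_{aA},\qquad R_{AB}=\gamma_{AB}-2\nabla_A\nabla_B\psi .
\]
Removing the traces gives
\be
\begin{aligned}
C_{abcd}&=W(\gamma_{ac}\gamma_{bd}-\gamma_{ad}\gamma_{bc}),&
C_{abcA}&=\tfrac12(\gamma_{bc}\psi_{aA}-\gamma_{ac}\psi_{bA}),\\
C_{ABCD}&=W(\gamma_{AC}\gamma_{BD}-\gamma_{AD}\gamma_{BC}),&
C_{ABCa}&=\tfrac12(\gamma_{AC}\psi_{aB}-\gamma_{BC}\psi_{aA}),\\
C_{aAbB}&=-\tfrac12W\gamma_{ab}\gamma_{AB},& C_{abAB}&=0,
\end{aligned}
\ee
with $3W=K+1+L\psi$.

Any angle-independent perturbation of $\gamma_{ab}$ is locally of this form up to a diffeomorphism. It enters only through its curvature change $\delta K$. Including such a perturbation, we have
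\be
3W=\delta K+(L-\Box+2)\psi .
\label{W}
\ee
Taking the two divergences and adding the Ricci term, we find
\begin{align}
B_{ab}&=(\nabla_a\nabla_b-\gamma_{ab}\Box)(L\psi-W)-\gamma_{ab}\big(1+\tfrac12L\big)W,\label{Bab}\\
B_{aA}&=\tfrac12\,\p_a\p_A(W+2\psi),\label{BaA}\\
B_{AB}&=-(\nabla_A\nabla_B-\gamma_{AB}L)(\Box\psi+W)+\gamma_{AB}\big(1-\tfrac12\Box\big)W.\label{BAB}
\end{align}
As a check, this tensor is traceless and divergence-free.

Next take $\delta g_{ab}=f(w,\theta,\phi)\,l_al_b$, with $l_a=\p_aw$. We have $l^al_a=0$, $l^a\p_af=0$ and $\nabla_al_b=\Phi\,l_al_b$. Hence $\nabla_c\,\delta g_{ab}$ is proportional to $l_al_bl_c$, so that $K$ is unchanged and $R_{abcA}=0$. The only new curvature is $R_{aAbB}=-\frac12l_al_b\nabla_A\nabla_Bf$, which gives
\[
C_{aAbB}=-\tfrac12\,l_al_b\big(\nabla_A\nabla_B-\tfrac12\gamma_{AB}L\big)f .
\]
Its divergence on a two-dimensional index vanishes, and so does its contraction with the background Ricci tensor. Using $\nabla^A\nabla^B\nabla_A\nabla_Bf=L(L+1)f$, we are left with
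\be
B_{ab}=-\tfrac14\,l_al_b\,L(L+2)f,\qquad B_{aA}=B_{AB}=0 .
\label{Bf}
\ee

\end{document}
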